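# Linial's Theorem for Arbitrary Graph Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** N. Linial (1986) proved that the chromatic polynomial is $\#\mathbf P$-hard to evaluate outside $\{0,1,2\}$. A. Goodall, M. Hermann, T. Kotek, J.A. Makowsky and S. Noble (2017) obtained similar results for several of the polynomials $\chi_{\mathcal P}(G;X)$, which count colorings whose color classes induce graphs with a property $\mathcal P$, and they asked for a meta-theorem.

We prove one for all graph properties, with no assumption of closure, definability or decidability. Unless membership in $\mathcal P$ depends only on the number of vertices, $\chi_{\mathcal P}(G;X)$ is $\#\mathbf P$-hard to evaluate at every complex point which is not a non-negative integer. The exceptional set cannot be made smaller. Moreover, if $\mathbf{FP}\ne\#\mathbf P$, no dichotomy holds at any integer $k\ge2$, even for properties decidable in polynomial time.

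## 1. Introduction

Ladner's method [14] produces counting problems of intermediate complexity, provided $\mathbf{FP}\neq\#\mathbf P$. No such problems occur among homomorphism counts [2, 6] or evaluations of the Tutte polynomial [13]. In this paper we determine the points at which the same is true for the polynomials of Harary's conditional colorings [11].

Graphs are finite and simple, and $\mathbb N=\{0,1,2,\dots\}$. A *graph property* $\mathcal P$ is a class of graphs closed under isomorphism. By convention it contains the graph with no vertices. A *$\mathcal P$-coloring* of $G$ is a vertex coloring in which every color class induces a member of $\mathcal P$. The number of $\mathcal P$-colorings with $k$ available colors is the value at $k$ of
$$\chi_{\mathcal P}(G;X)=\sum_\pi X_{(|\pi|)},$$
see [17]. Here $\pi$ ranges over the partitions of $V(G)$ into sets inducing members of $\mathcal P$, and $X_{(j)}$ is the falling factorial. These are the *$\mathcal P$-chromatic polynomials* of [10], also called *Harary polynomials* [12].

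**Examples 1.1.**

1. Edgeless graphs give the chromatic polynomial.
2. Connected graphs give convex colorings.
3. Disjoint unions of copies of a connected graph $H$ give $DU(H)$-colorings.
4. Graphs whose components have at most $t$ vertices give $mcc_t$-colorings.
5. Graphs with no induced copy of $H$, where $|V(H)|\ge2$, give $H$-free colorings.
6. Graphs of maximum degree at most $t$ give $t$-improper colorings.
7. Graphs which are complete or edgeless give co-colorings.

### 1.1. The complexity spectrum

Evaluation at a fixed $a\in\mathbb C$ is the problem of computing $\chi_{\mathcal P}(G;a)\in\mathbb Q(a)$ from $G$. We work in the Turing model, with $\mathbb Q(a)$ represented as a number field or a rational function field, and we use polynomial time Turing reductions. The sets of points where evaluation is in $\mathbf{FP}$, respectively $\#\mathbf P$-hard, are denoted by $\mathrm{EASY}(\chi_{\mathcal P})$ and $\#\mathrm{PHARD}(\chi_{\mathcal P})$.

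Linial [15] determined these sets for the chromatic polynomial. Goodall et al. [10] did so for convex colorings and $DU(K_t)$-colorings. For $mcc_t$-colorings they proved hardness at all integers $k\ge2$. They left the non-integer points open for Examples 4–7 on simple graphs. Earlier general results concern the decision problem for hereditary properties [1, 7].

### 1.2. The Difficult Point Dichotomy

The Difficult Point Dichotomy of [10], which originates in conjectures of Makowsky [16], consists of two assertions about a graph polynomial:

- **(D1)** every point is easy or $\#\mathbf P$-hard;
- **(D2)** either all points are easy, or all easy points lie in $\mathbb N$.

The final problem of [10] asks for a meta-theorem giving these assertions for a large class of polynomials. One of the proposed classes consists of the $\chi_{\mathcal P}$ with $\mathcal P\in\mathbf{NP}$.

Call $\mathcal P$ *order-determined* if membership of $G$ in $\mathcal P$ depends only on $|V(G)|$. Our main result is the following.

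**Theorem 1.2.** *Let $\mathcal P$ be any graph property which is not order-determined. Then*
$$\mathbb C\setminus\mathbb N\subseteq\#\mathrm{PHARD}(\chi_{\mathcal P}).$$

Order-determined properties are easily analyzed (Proposition 2.2), and we get:

**Corollary 1.3.**

1. *If $\mathbf{FP}\ne\#\mathbf P$, then (D2) holds for $\chi_{\mathcal P}$ for every graph property $\mathcal P$.*
2. *If $\mathcal P$ is decidable in polynomial time, or definable in Monadic Second Order Logic (MSOL), then (D1) holds at every point outside $\mathbb N$.*

The integers have to be excluded.

**Theorem 1.4.**

1. *There is a property $\mathcal P$, not order-determined, with $\mathbb N\subseteq\mathrm{EASY}(\chi_{\mathcal P})$.*
2. *If $\mathbf{FP}\ne\#\mathbf P$, there is a polynomial time decidable $\mathcal P$ for which no integer $k\geq2$ is easy or $\#\mathbf P$-hard.*

Theorem 1.2 applies to all of Examples 1.1. In particular it solves the problems posed in [10] on $mcc_t$-colorings and $H$-free colorings at points outside $\mathbb N$.

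### 1.3. A substitute for Linial's Trick

Linial's proof joins a new vertex to $G$, which shifts the evaluation point by one. For an arbitrary property no such identity is available. A further difficulty is that $\mathcal P$ may behave differently on graphs of each order, so a reduction must control color classes of unbounded size.

We add many vertices of finitely many kinds to the input graph, and collect the values of $\chi_{\mathcal P}(\,\cdot\,;a)$ in a generating function. This is a derivative of $F^a$, where $F$ is an entire function attached to $\mathcal P$. The proof has three parts.

1. If $a\notin\mathbb N$, then $F^a$ has a singularity which depends on the edges.
2. The added vertices can be chosen so that, at this singularity, single input vertices have weight zero, while the weight of a pair depends on whether it is an edge.
3. The leading singular term is then a sum over pairings of the input vertices, from which we recover the number of perfect matchings.

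Several ingredients are classical. The power $F^a$ expresses that $\chi_{\mathcal P}$ is of exponential type [3], and reading off leading terms is the principle of singularity analysis [8]. Part 1 plays integrality against growth, as in Pólya's work on entire functions. Part 2 borrows the maximal term from Wiman–Valiron theory.

Part 2 also uses Fourier analysis of graph properties, which Curticapean and Neuen [5] applied to the parameterized problem of counting small induced subgraphs. That problem is classified for hereditary properties [9], but the analogue of Theorem 1.2 fails for it [4].

### Outline of the paper

Section 2 introduces the generating functions. Sections 3, 4 and 5 carry out the three parts of the proof. Section 6 treats integer points, and Section 7 lists open problems.

## 2. Templates and their generating functions

We use multi-index notation, and write $\|z\|=\sum_t|z_t|$ and $\sigma(z)=\sum_tz_t$. The *coefficients* of a power series $g$ are the numbers $\partial^\alpha g(0)$. We say *Taylor coefficients* for $\partial^\alpha g(0)/\alpha!$. The derivative in direction $d$ is $\partial_d$. For an entire function of one variable, Cauchy's estimate and Stirling's formula give
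$$|g(s)|\le Ce^{\tau|s|}\text{ for all }s\quad\Longrightarrow\quad|g^{(n)}(0)|\le3C\sqrt{n+1}\,\tau^n.\tag{1}$$

A *template* is a finite set $T$ of *classes* with a symmetric function $W:T\times T\to[0,1]$. For $\alpha\in\mathbb N^T$, let $T(\alpha)$ be the random graph with $\alpha_t$ vertices in class $t$, in which distinct vertices in classes $t,t'$ are joined independently with probability $W(t,t')$. The template is *pure* if $W$ takes only the values $0$ and $1$. Put
$$F_T(z)=\sum_{\alpha\in\mathbb N^T}\Pr[T(\alpha)\in\mathcal P]\,\frac{z^\alpha}{\alpha!}.$$
This is an entire function, with $F_T(0)=1$ and $|\partial^\beta F_T(z)|\le e^{\|z\|}$ for every $\beta$. Setting $z_t=0$ deletes the class $t$. For series with coefficients in $[0,1]$, convergence of each coefficient implies locally uniform convergence.

**Lemma 2.1.** *For pure $T$ and $a\in\mathbb C$ we have, as formal power series,*
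$$\sum_\alpha\chi_{\mathcal P}(T(\alpha);a)\frac{z^\alpha}{\alpha!}=F_T(z)^a.$$

*Proof.* For $a\in\mathbb N$ this is the product rule for exponential generating functions. The coefficients on both sides are polynomials in $a$. ∎

Let $A(w)=\sum_na_nw^n/n!$, where $a_n=1$ if the edgeless graph of order $n$ is in $\mathcal P$, and $a_n=0$ otherwise.

**Proposition 2.2.** *If $\mathcal P$ is order-determined and $a\ne0$, then evaluation at $a$ is polynomial time equivalent to computing $a_n$ from $n$ in unary.*

*Proof.* For $G$ of order $n$, the value $\chi_{\mathcal P}(G;a)$ is the $n$th coefficient of $A^a$. Conversely, $A=(A^a)^{1/a}$. ∎

So in this case the set of easy points is $\mathbb C$ or $\{0\}$. It is $\mathbb C$ if $\mathcal P$ is decidable in polynomial time. The same holds if $\mathcal P$ is MSOL-definable, since $(a_n)$ is then eventually constant. Thus Corollary 1.3 follows from Theorem 1.2.

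## 3. Multiplicities of zeros

In Sections 3–5 the property $\mathcal P$ is not order-determined.

A *level line* is a line $s\mapsto z+sd$ in $\mathbb C^T$ with $\sigma(d)=0$. Consider all restrictions of the functions $F_T$ to level lines, omitting those which vanish identically. Let $\mathcal M$ be the set of multiplicities of their zeros.

**Theorem 3.1.** *The set $\mathcal M$ is non-empty, and its greatest common divisor is $1$.*

For the proof we assume, throughout this section, that a prime $p$ divides every element of $\mathcal M$.

### 3.1. Extracting a root

**Lemma 3.2.** *For every pure $T$ there is an entire function $S$ with $S(0)=1$ and $S^p=F_T\,A(\sigma)^{p-1}$. It satisfies*
$$|S(z)|\le e^{\|z\|/p}\,|A(\sigma(z))|^{1-1/p}\le e^{\|z\|/2}\,|A(\sigma(z))|^{1/2}.\tag{2}$$

*Proof.* We may add a class $t_0$ with $W(t_0,\cdot)=0$ and delete it afterwards. As $\mathbb C^T$ is simply connected, it suffices to show that every irreducible component of the zero set of $F_TA(\sigma)^{p-1}$ has multiplicity divisible by $p$.

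If $\sigma$ is not constant on a component, some level line meets it transversally at a generic point. Its multiplicity therefore belongs to $\mathcal M$.

The other components are hyperplanes $\sigma=\rho$. Let $e\ge0$ be the multiplicity of such a hyperplane in $F_T$. Near any of its points, $F_T$ is $(\sigma-\rho)^e$ times a $p$th power. On the $t_0$-axis $F_T$ equals $A$, so $\operatorname{ord}_\rho A\equiv e\pmod p$. Hence $p$ divides $e+(p-1)\operatorname{ord}_\rho A$.

The bounds (2) hold because $|F_T(z)|$ and $|A(\sigma(z))|$ are at most $e^{\|z\|}$. ∎

### 3.2. The zeros of $A$

**Lemma 3.3.** *The function $A$ has finitely many zeros.*

*Proof.* Suppose it has infinitely many.

*Step 1: a function of two variables.* There are graphs $G,G'$ which differ in one edge, at a vertex $v$ say, and of which exactly one is in $\mathcal P$. Let $T$ be the pure template with one class for each vertex of $G-v$, adjacent as in $G$, and two further classes attached to these as $v$ is in $G$ and in $G'$. All other values of $W$ are $0$. Let $x,y$ be the variables of the two further classes, and let $\zeta$ be the other variables. Put $\Delta=\partial_x-\partial_y$. Then $\Delta F_T\ne0$.

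Choose $\beta$ with $|\beta|$ least such that
$$E(x,y)=\partial_\zeta^\beta\Delta F_T(x,y,0)$$
is not identically zero. Its coefficients have the form $e(i,j)=f(i+1,j)-f(i,j+1)$, where $f$ takes values in $\{0,1\}$.

We have $pS^{p-1}\Delta S=A(\sigma)^{p-1}\Delta F_T$ and $S(x,y,0)=A(x+y)$. So $p\Delta S$ and $\Delta F_T$ have the same terms of lowest degree in $\zeta$. These terms are unchanged when $y$ is replaced by $y-\sigma(\zeta)$. Hence $E(x,y)$ is obtained from $pS$ by differentiating at $(x,y,0)$ only in directions along which $\sigma$ is constant. By (2) and Cauchy's estimate, for every $r\ge0$,
$$|\Delta^rE(x,y)|^2\le C_r\,|A(x+y)|\,e^{|x|+|y|}.\tag{3}$$

*Step 2: $e(i,j)=0$ whenever $i,j>0$ and $i+j$ is large.* Consider the norm $\nu(x,y)=(|x|+|y|+|x+y|)/2$, and the Banach space of entire functions $g$ with $\sup|g|e^{-\nu}<\infty$. It contains $E$. By (1), the operator $\partial_d^n$ on this space has norm at most $3\sqrt{n+1}\,\nu(d)^n$. The directions of $\partial_x,\partial_y,\Delta$ all have $\nu=1$.

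Suppose a character of the commutative unital Banach algebra generated by $\partial_x,\partial_y$ sends them to $\xi,\eta$. Then $|d_1\xi+d_2\eta|\le\nu(d)$ for all $d$. In particular $|\xi|,|\eta|,|\xi-\eta|\le1$. If all three were equal to $1$, then $|\xi+\eta|=\sqrt3$, and $d=(\bar\xi,\bar\eta)$ would give $2\le1+\sqrt3/2$. The spectral radius is attained at a character, so $\partial_x\partial_y\Delta$ has spectral radius less than $1$.

Let $n$ be large and $k=\lceil C\log n\rceil$, with $C$ a sufficiently large constant. For $i+j=n-3k$, the integer $(\partial_x\partial_y\Delta)^k\partial_x^i\partial_y^jE(0)$ has absolute value less than $1$, so it is zero. Thus $e_l=e(l,n-l)$ agrees with a polynomial in $l$ of degree less than $k$ on $k\le l\le n-k$. It takes at most three values there, so it is constant. As the $e_l$ are consecutive differences of a $0/1$ sequence, the constant is $0$.

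Suppose $e_l\ne0$ for some $0<l<n$, and let $j$ be the largest value of $\min(l,n-l)$ for such $l$. Then $1\le j<k$, and by symmetry we may assume $e_j\ne0$. For large $n$,
$$|\Delta^{n-1}\partial_yE(0)|=\Big|\sum_{l=0}^{n-1}(-1)^l\binom{n-1}le_l\Big|\ge\binom{n-1}j-2\sum_{l<j}\binom{n-1}l\ge\frac{n-1}2.$$
But the left side is $O(\sqrt n)$ by the operator bound. This completes Step 2.

*Step 3: periodicity.* By Step 2, $E$ is the sum of a function of $x$, a function of $y$, and a polynomial. By (3) it vanishes on infinitely many lines, so it is not itself a polynomial. For large $r$ we therefore have a non-constant function
$$\Delta^rE(x,y)=B(x)+\tilde B(y),$$
where $B$ has bounded integer coefficients.

For every zero $\rho$ of $A$, (3) gives $\tilde B(y)=-B(\rho-y)$. Comparing two zeros shows that $B$ is periodic. A periodic entire function of exponential type is a finite sum $\sum c_\omega e^{\omega x}$, with all $\omega$ on one line through $0$. The coefficients of $B$ satisfy a linear recurrence and take finitely many values, so they are eventually periodic. Hence each non-zero $\omega$ has modulus $1$, and
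$$B(x)=c_0+c_+e^{\omega x}+c_-e^{-\omega x},\qquad|\omega|=1,\quad c_+\ne0.$$

Fix a zero $\rho$. In (3) put $x=w/2+\bar\omega t$ and $y=w/2-\bar\omega t$, and let $t\to+\infty$. Since $|x|+|y|=2t+o(1)$, we obtain
$$|\cosh(\omega(w-\rho))-1|\le C\,|A(w)|\qquad\text{for all }w.$$
By Liouville's theorem, $A(w)=c\,(\cosh(\omega(w-\rho))-1)$ with $c\ne0$. Then $a_{n+2}=\omega^2a_n$ for $n\ge1$, which forces $\omega^2=1$. It follows that $a_2-c=a_0=1$ and $a_2^2-a_1^2=c^2$. The first equation gives $a_2=0$ and $c=-1$, and the second is then impossible. ∎

We shall use a theorem of Schur [18]: every polynomial $\sum_{j=0}^nc_jw^j/j!$ with $n\ge1$, $c_j\in\mathbb Z$ and $|c_0|=|c_n|=1$ is irreducible over $\mathbb Q$.

**Lemma 3.4.** *Either $A=e^w$, or $A$ is a polynomial without multiple zeros. Moreover $K_n\in\mathcal P$ if and only if $a_n=1$.*

*Proof.* By Hadamard's theorem, $A$ is a polynomial times $e^{cw}$. If $c=0$, Schur's theorem applies, unless $A=1$. If $c\ne0$, then $a_n=c^nq(n)$ for a non-zero polynomial $q$. So $a_n=1$ for large $n$, whence $c=1$, $q=1$ and $A=e^w$.

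The class of complements of graphs in $\mathcal P$ has the same set $\mathcal M$, as one sees by replacing $W$ with $1-W$. So the series $\bar A$, defined like $A$ using complete graphs, also has one of these two forms. By Lemma 3.2, $\bar AA^{p-1}$ is a $p$th power, so $A$ and $\bar A$ have the same zeros. They also have the same constant and linear terms. Hence $A=\bar A$. ∎

### 3.3. The two remaining cases

For pure $T$, the series $Y=F_T/A(\sigma)-1$ has integer coefficients. By Lemma 3.4 it has no terms of degree less than $3$. We have
$$\frac S{A(\sigma)}=\sum_{j\ge0}(1/p)_{(j)}\frac{Y^j}{j!}.\tag{4}$$
Here $(1/p)_{(j)}\in p^{-j}\mathbb Z$. The coefficients of $Y^j/j!$ are integers, being sums over set partitions of products of coefficients of $Y$.

**Lemma 3.5.** *The function $A$ is not a polynomial.*

*Proof.* Suppose $A$ has degree $k$, and choose a pure $T$ with $Y\ne0$. The zeros of $A$ are simple, so $R=S/A(\sigma)$ is entire, and $F_T=A(\sigma)R^p$. We have $|R(z)|\le Ce^{\|z\|/p}$ when $\sigma(z)$ lies outside small discs around the zeros of $A$, and hence everywhere by the maximum principle.

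By (1) the coefficients of $R$ satisfy $|r_\beta|\le Cp^{-|\beta|}\prod_t3\sqrt{\beta_t+1}$. By (4) they lie in $p^{-\lfloor|\beta|/3\rfloor}\mathbb Z$. So $R$ is a non-constant polynomial.

Let $z^\beta$ be its lexicographically leading monomial. The leading monomial of $F_T$ is then $z_1^kz^{p\beta}$, and its coefficient has absolute value at least
$$|r_\beta|^p\,\frac{(p\beta)!}{\beta!^{\,p}}\ge\big(p^{-p/3}\,p!\big)^{|\beta|}>1.$$
Here we used $(pj)!/j!^{\,p}\ge p!^{\,j}$ and $p!\ge p^{p/2}$. But the coefficients of $F_T$ are $0$ or $1$. ∎

**Lemma 3.6.** *We have $A\ne e^w$.*

*Proof.* Suppose $A=e^w$. Let $H\notin\mathcal P$ have least possible order $m$. By Lemma 3.4, $m\ge3$. Let $T=V(H)$, with $W$ the adjacency matrix of $H$.

Fix a class $t$ and a multi-index $\beta$ on the other classes. Let $g(x)$ be $\partial^\beta S$ with $z_t=x$ and all other variables zero. Since $Y$ vanishes on the $t$-axis, (4) shows that the coefficients of $g$ lie in $p^{-|\beta|}\mathbb Z$. By (2),
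$$|g(x)|\le C\exp\big(|x|/p+(1-1/p)\operatorname{Re}x\big).\tag{5}$$
So $\tilde g=e^{-x/2}g$ is bounded by $Ce^{|x|/2}$. For $i\in\{0,1\}$, (1) gives
$$(\partial^2-\partial)^k\partial^ig(0)=(\partial^2-\tfrac14)^k(\partial+\tfrac12)^i\tilde g(0)=O(\sqrt k\,2^{-k}).$$
These numbers have bounded denominators, so they vanish for $k\ge k_0$. The polynomials $(\xi^2-\xi)^k\xi^i$ with $k\ge k_0$ span the ideal generated by $(\xi^2-\xi)^{k_0}$. Hence $(\partial^2-\partial)^{k_0}g=0$, that is, $g=q_0+q_1e^x$ with polynomials $q_0,q_1$. By (5) on the real axis both are constant, and $q_0=0$ if $p>2$.

If $p>2$, then $\partial_tS=S$ for all $t$. This gives $F_T=e^\sigma$, contrary to $H\notin\mathcal P$.

If $p=2$, then $\partial_t^2S=\partial_tS$ for all $t$. Therefore $F_T=R^2$, where
$$R=e^{-\sigma/2}S=\sum_{\tau\in\{\pm1\}^T}c_\tau e^{\tau\cdot z/2}.$$
Modulo the squares of the variables, $F_T\equiv e^\sigma-\prod_tz_t$, so $R\equiv e^{\sigma/2}-\frac12\prod_tz_t$. Hence $\sum_\tau c_\tau\prod_{t\in J}\tau_t$ equals $1$ for $J\subsetneq T$, and $1-2^{m-1}$ for $J=T$. Parseval's identity now gives
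$$\Big(\prod_t\partial_t^2\Big)F_T(0)=\sum_\tau c_\tau^2=2^{-m}\big(2^m-1+(2^{m-1}-1)^2\big)>1,$$
which is again impossible. ∎

Lemmas 3.4, 3.5 and 3.6 are contradictory. This proves Theorem 3.1.

**Remark 3.7.** It is essential that color classes have weight $0$ or $1$. Give a graph the weight $(-1)^{|E|}$ if all its degrees are even, and $0$ otherwise. The number of edges leaving a vertex set is congruent modulo $2$ to its degree sum, so this weight equals
$$2^{-|V|}\sum_{U\subseteq V}(-1)^{|E(G[U])|+|E(G-U)|}.$$
The corresponding weighted polynomial therefore has the easy value $(-1)^{|E|}2^{-|V|}$ at $X=1/2$.

## 4. Constructing a gadget

Fix $a\in\mathbb C\setminus\mathbb N$. If $a\mathcal M$ were contained in $\mathbb N$, Theorem 3.1 would give $a\in\mathbb N$. Let $\mu$ be the *least* element of $\mathcal M$ such that
$$b=a\mu\notin\mathbb N.$$
Minimality prevents a zero of multiplicity $\mu$ from splitting under perturbation.

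**Lemma 4.1.** *Let $T$ be any template.*

1. *If the restriction of $F_T$ to a level line has exactly $\mu$ zeros in a disc, counted with multiplicity, then they coincide.*
2. *If $\sigma(d)=0$ and $F_T(z+sd)$ has a zero of multiplicity $\mu$ at $s=0$, then $F_T=Q^\mu$ near $z$, with $Q$ holomorphic and $\partial_dQ(z)\ne0$.*

*Proof.* (1) Otherwise $\mu$ is a sum of smaller elements of $\mathcal M$, and $a\mu\in\mathbb N$.

(2) By Weierstrass preparation, $F_T$ is locally a unit times a monic polynomial of degree $\mu$ in $s$. By part (1) this polynomial is $(s-r)^\mu$, where $r$ is holomorphic in the other coordinates. The unit has a local $\mu$th root. ∎

A *gadget* is a template $T\cup\{u,v\}$ with two distinguished classes $u,v\notin T$, in which $W(u,u)=W(v,v)=0$ and $W(u,v)$ is left unspecified. It determines four entire functions on $\mathbb C^T$:

- $F=F_T$;
- $F_u$ and $F_v$, the derivatives of $F_{T\cup\{u,v\}}$ in $z_u$ and in $z_v$, taken at $z_u=z_v=0$;
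- $F_{uv}$, the mixed derivative $\partial_u\partial_v$ at $z_u=z_v=0$ for $W(u,v)=1$, minus the same for $W(u,v)=0$.

When a direction $d$ is given, we write $D=\partial_d^{\mu-1}$.

**Theorem 4.2.** *There are a pure gadget, an affine map $Z:\mathbb C^3\to\mathbb C^T$ defined over $\mathbb Q(i)$, and a point $\zeta^*\in\mathbb C^3$ with the following properties. Write $z^*=Z(\zeta^*)$, and let $d$ be the derivative of $Z$ in its first variable.*

1. *$\sigma(d)=0$, and $F(z^*+sd)$ has a zero of multiplicity $\mu$ at $s=0$.*
2. *The map $(DF,DF_u,DF_v)\circ Z$ vanishes at $\zeta^*$ and has invertible Jacobian there.*
3. *$DF_{uv}(z^*)\ne0$.*

### 4.1. Weights of trees

Choose a template $T_0$ and a level line $z+sd$ on which $F_{T_0}$ has a zero of multiplicity $\mu$ at $s=0$. By Rouché's theorem and Lemma 4.1, we may perturb $W$, and move $z$ along the line, so that $0<W<1$ everywhere. We call the classes of $T_0$ *types*.

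Let $H$ be a graph whose vertices have types. Let $H*T_0(\alpha)$ be obtained by joining the vertices of $H$ to those of $T_0(\alpha)$ independently, with the probabilities given by $W$. Define
$$h(H)=\frac{d^{\mu-1}}{ds^{\mu-1}}\bigg|_{s=0}\ \sum_\alpha\Pr[H*T_0(\alpha)\in\mathcal P]\,\frac{(z+sd)^\alpha}{\alpha!}.$$
Then $|h(H)|\le K_0$, where $K_0=\|d\|^{\mu-1}e^{\|z\|}$ does not depend on $H$.

For a typed tree $R$ and $J\subseteq E(R)$, let $H_J$ be the following random graph on $V(R)$. It contains $J$ and omits $E(R)\setminus J$. Every other pair is present independently with the probability given by $W$. Put
$$L(R)=\sum_{J\subseteq E(R)}(-1)^{|E(R)\setminus J|}\,\mathbb E\,h(H_J).$$
Let $n(R)$ be the order of $R$, and $k(R)$ its number of vertices of degree at least two.

**Lemma 4.3.** *There is $K\ge1$ such that $|L(R)|\le K^{n(R)}/\sqrt{k(R)!}$ for all typed trees $R$.*

*Proof.* Write $n=n(R)$ and $k=k(R)$. Regard $h$ as a function of the independent edge indicators on the typed set $V(R)$. Its coefficient at $E(R)$ in the orthonormal product basis is
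$$L(R)\prod_{e\in E(R)}\sqrt{W_e(1-W_e)}.$$
The same coefficient occurs at every image of $E(R)$ under a type-preserving permutation. There are at least $n!/|T_0|^n$ such permutations. An automorphism of a tree is determined by its action on the leaves, so there are at least $n!/(|T_0|^n(n-k)!)\ge k!/|T_0|^n$ distinct images. By Parseval's identity, the squared moduli of all the coefficients sum to at most $K_0^2$. The bound follows. ∎

Let $\mathrm{St}(c,\beta)$ be the star with center of type $c$ and $\beta_t$ leaves of type $t$. Define the entire function
$$\varphi_c(x)=\sum_\beta L(\mathrm{St}(c,\beta))\frac{x^\beta}{\beta!},\qquad x\in\mathbb C^{T_0}.$$

**Lemma 4.4.** *There is a non-empty set $I$ of types such that, for each $c\in I$, the derivative $\partial\varphi_c/\partial x_c$ is non-zero at some point $x^c$ supported on $I$.*

*Proof.* Replace each type $t$ by two identical classes $t^+,t^-$, and add a class $u$ joined to every $t^+$ and to no $t^-$. Let $\Psi(z^+,z^-)$ be the derivative in $z_u$, at $z_u=0$, of the generating function of this template. With $W_c=W(c,\cdot)$ and coordinatewise products, put
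$$\psi_c(s,x)=\Psi\big(W_c(z+sd)+x,\ (1-W_c)(z+sd)-x\big).$$
Expanding in $x$ shows that $\varphi_c(x)=\partial_s^{\mu-1}\psi_c(0,x)$.

For fixed $x$, the argument of $\Psi$ runs along a level line on which the generating function equals $F_{T_0}(z+sd)$. By Lemma 4.1(2), $\psi_c(s,x)$ is divisible by $s^{\mu-1}$. Since $\psi_c(s,x)=\psi_{c'}(s,x+(W_c-W_{c'})(z+sd))$, it follows that
$$\varphi_c(x)=\varphi_{c'}(x+(W_c-W_{c'})z).$$
So all the $\varphi_c$ depend on exactly the same set $I$ of variables. If $I$ were empty, they would all equal one constant. This is impossible, since $\sigma(d)=0$ while $\sum_cd_c\varphi_c(0)=\partial_d^\mu F_{T_0}(z)\ne0$. ∎

### 4.2. A maximal tree

We now find a tree which changes the weight of a single vertex by any prescribed amount, while hardly changing the weight of an edge.

Fix the points $x^c$, and put $\theta=1/(2K)$. For $\lambda\ge1$ let
$$M(\lambda)=\max_R\,|L(R)|\,\theta^{n(R)}\lambda^{k(R)},$$
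where $R$ ranges over trees with at least two vertices and all types in $I$. The maximum is attained by Lemma 4.3, and $M(\lambda)\ge M(1)>0$ by Lemma 4.4. Let $R^*$ attain it, and put $\ell=L(R^*)$. Root $R^*$ at a leaf, let $c$ be the type of that leaf, and put $x=x^c$.

For $\beta\in\mathbb N^I$, let $R(\beta,j)$ be obtained by identifying the center of $\mathrm{St}(c,\beta)$ with the roots of $j$ copies of $R^*$. The identified vertex is its root. Let $R(\beta,j,j')$ be obtained by joining the roots of $R(\beta,j)$ and $R(0,j')$ by an edge. Define
$$\Phi_u(\eta)=\sum_{\beta,j}L(R(\beta,j))\frac{x^\beta(\eta/\ell)^j}{\beta!\,j!},\qquad\Phi_v(\eta')=\sum_{j'}L(R(0,j'))\frac{(\eta'/\ell)^{j'}}{j'!},$$
$$\Phi_{uv}(\eta,\eta')=\sum_{\beta,j,j'}L(R(\beta,j,j'))\frac{x^\beta(\eta/\ell)^j(\eta'/\ell)^{j'}}{\beta!\,j!\,j'!}.$$

**Lemma 4.5.** *For large $\lambda$, the functions $\Phi_u$ and $\Phi_v$ have simple zeros $\eta_0$ and $\eta_0'$ with $\Phi_{uv}(\eta_0,\eta_0')\ne0$.*

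*Proof.* Let $R$ be a tree in these sums which is built with $r\ge1$ copies of $R^*$, other than $R(0,1)=R^*$. A root carrying a copy has degree at least two in $R$. Hence
$$k(R)\ge r\,k(R^*)+1,\qquad n(R)\le r\,n(R^*)+|\beta|+2.$$
Maximality of $R^*$ gives
$$|L(R)|\,|\ell|^{-r}\le M(\lambda)^{1-r}\theta^{-|\beta|-2}\lambda^{-1}\le M(1)^{1-r}\theta^{-|\beta|-2}\lambda^{-1}.$$
Summing, we obtain uniformly for bounded $\eta,\eta'$
$$\Phi_u(\eta)=\varphi_c(x)+\eta+O(1/\lambda),\qquad\Phi_v(\eta')=\varphi_c(0)+\eta'+O(1/\lambda),$$
$$\Phi_{uv}(\eta,\eta')=\frac{\partial\varphi_c}{\partial x_c}(x)+O(1/\lambda).$$
There are finitely many possibilities for $(c,x)$, so Rouché's theorem and Lemma 4.4 give the result. ∎

### 4.3. Proof of Theorem 4.2

Fix $\lambda$ as in Lemma 4.5. We approximate the three functions $\Phi$ by a gadget, and then make the gadget pure.

*Step 1: the construction.* We enlarge $T_0$ by new classes, each with a type. The classes $u,v$ have type $c$. Unless stated otherwise, classes are joined with the probability given by their types.

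The other new classes come in *pairs* $t^+,t^-$ of equal type. Their variables are set to $\varepsilon$ and $-\varepsilon$, and we call $\varepsilon$ the *weight* of the pair. Each pair has a *parent*, which is $u$, $v$ or an earlier pair. The class $t^+$ is joined to the class or classes of its parent with probability $1$, and $t^-$ with probability $0$.

In the expansion with respect to the weights, a pair contributes the operator $\exp(\varepsilon(\partial_{t^+}-\partial_{t^-}))$. So a term takes some number of vertices from each pair. For each such vertex it forms the difference between joining and not joining it to the vertices taken from the parent. The term vanishes if it takes a vertex from a pair and none from its parent. Consequently the pairs do not change $F$. Likewise, those descending from $v$ do not change $F_u$, and those descending from $u$ do not change $F_v$.

For each $t\in I$, add a pair of type $t$ with parent $u$ and weight $x_t$.

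Let $B$ be the set of non-root vertices of $R^*$, let $m=|B|$, and let $o\in B$ be the neighbor of the root. A *branch at $u$* with weights $\varepsilon\in\mathbb C^B$ consists of one pair for each vertex of $B$. Types and parents are as in $R^*$, with $u$ in place of the root.

Let $\Omega$ be the group of vectors $(\omega_t)_{t\in B}$ of $(m+1)$th roots of unity with product $1$. For each $\omega\in\Omega$, add $N$ branches at $u$ with weights
$$\varepsilon_t=\omega_t(N|\Omega|)^{-1/m}\quad(t\ne o),\qquad\varepsilon_o=(\eta/\ell)\,\omega_o(N|\Omega|)^{-1/m}.$$
Do the same at $v$, with $\eta'$ in place of $\eta$. Together with the values $z+sd$ on $T_0$, this defines an affine map $Z_N(s,\eta,\eta')$.

*Step 2: the limit.* We claim that, as $N\to\infty$, the values of $DF_u,DF_v,DF_{uv}$ at $Z_N(0,\eta,\eta')$ converge locally uniformly to $\Phi_u,\Phi_v,\Phi_{uv}$.

Let the indeterminate $X_t$ record a vertex taken from the pair of weight $x_t$. For $\gamma\in\mathbb N^B$ with $\gamma_o\ge1$, let $X_\gamma$ record a branch at $u$ from whose pairs we take $\gamma$ vertices. Define $X'_\gamma$ likewise at $v$. Non-zero $\gamma$ with $\gamma_o=0$ contribute nothing.

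Apart from its weights and factorials, the value of a term depends only on the resulting monomial. It is at most $2K_02^r$ in absolute value, where $r$ is the number of vertices taken. Give the monomial norm $2^r$, and complete to a commutative $\ell^1$ Banach algebra. Each of our three quantities is then the value of a bounded linear functional, independent of $N$, at
$$\exp\Big(\sum_tx_tX_t\Big)\prod_{\text{branches at }u}\Big(1+\sum_\gamma\frac{\varepsilon^\gamma}{\gamma!}X_\gamma\Big)\prod_{\text{branches at }v}\Big(1+\sum_\gamma\frac{\varepsilon^\gamma}{\gamma!}X'_\gamma\Big).$$

Expand the logarithm of a factor of the first product in powers of $\varepsilon$. Let $\mathbf 1=(1,\dots,1)$. The Taylor coefficient of $\varepsilon^{\mathbf 1}$ is $X_{\mathbf 1}$, because a product of two or more $X_\gamma$ carries a factor $\varepsilon_o^2$. For $0<|\gamma|\le m$, the sum $\sum_{\omega\in\Omega}\omega^\gamma$ vanishes unless $\gamma=\mathbf 1$. So the logarithms add up to $(\eta/\ell)X_{\mathbf 1}+O(N^{-1/m})$. The same holds at $v$, and the displayed element tends to
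$$\exp\Big(\sum_tx_tX_t+(\eta/\ell)X_{\mathbf 1}+(\eta'/\ell)X'_{\mathbf 1}\Big).$$
On the monomials occurring here, the three functionals take precisely the values $L(R)$ which define $\Phi_u,\Phi_v,\Phi_{uv}$. This proves the claim.

Now $DF\circ Z_N$ depends only on $s$ and has a simple zero at $0$. Also $DF_u\circ Z_N$ is independent of $\eta'$, and $DF_v\circ Z_N$ is independent of $\eta$. By Lemma 4.5, for large $N$ properties (1)–(3) hold at a point near $(0,\eta_0,\eta_0')$, the Jacobian being triangular. Fix such an $N$.

*Step 3: making the gadget pure.* Replace each class other than $u,v$ by $N'$ subclasses, and divide its variable equally among them. Choose the $0/1$ adjacencies between distinct subclasses, and from subclasses to $u$ and $v$, independently with the old probabilities. Put $W=0$ on the diagonal.

Each coefficient of $F,F_u,F_v,F_{uv}$ in the old variables becomes an average over assignments of vertices to subclasses. An injective assignment gives a graph with the old distribution. Assignments with disjoint images give independent graphs. Hence each coefficient converges in probability to its old value as $N'\to\infty$. So pure gadgets approximate all four functions locally uniformly.

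Finally, approximate the affine map by one defined over $\mathbb Q(i)$, keeping $\sigma(d)=0$. For close enough approximations, (2) and (3) persist at a nearby point $\zeta^*$.

For (1), restrict $F\circ Z$ to the line through $\zeta^*$ in the first coordinate direction. By Rouché's theorem this function has exactly $\mu$ zeros in a small disc, and its $(\mu-1)$th derivative has exactly one, at $\zeta^*$. By Lemma 4.1 the $\mu$ zeros coincide, so they lie at $\zeta^*$. ∎

## 5. Evaluation outside $\mathbb N$ is $\#\mathbf P$-hard: the proof

For transcendental $a$, the value in $\mathbb Q(a)$ gives the whole polynomial, and hence the value at $-1$. So we may assume that $a$ is algebraic. Fix the data of Theorem 4.2, and write $F(z^*+sd)=\kappa s^\mu+\cdots$ with $\kappa\ne0$.

### 5.1. The leading term

Let $G$ be a bipartite graph of order $2n$ with sides $U,V$, not necessarily of equal size. Let $T_G$ be the pure template with classes $T\cup V(G)$. The classes in $V(G)$ are adjacent as in $G$. Those in $U$ are attached to $T$ like $u$, and those in $V$ like $v$.

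By Lemma 4.1, $F_{T_G}=Q^\mu$ near $(z^*,0)$. For distinct $x,y\in V(G)$ put
$$q(x,y)=\frac{\partial_x\partial_yQ}{\partial_dQ}(z^*,0).$$
This does not depend on the choice of the root $Q$, and it is determined by the template on $T\cup\{x,y\}$. Thus there are four constants, independent of $G$, such that $q(x,y)$ equals:

- $q_{11}$ for two vertices of $U$, and $q_{22}$ for two vertices of $V$;
- $q_{12}$ for a non-edge between $U$ and $V$, and $q_{12}+\delta$ for an edge.

Differentiating $Q^\mu$ gives, at $(z^*,0)$ and for $x\in U$,
$$DF_u=\mu!\,(\partial_dQ)^{\mu-1}\partial_xQ,\qquad DF_{uv}=\mu!\,\kappa\,\delta,$$
and similarly for $DF_v$. In the second identity, products of first derivatives cancel because they do not depend on the edge. By Theorem 4.2,
$$\partial_xQ(z^*,0)=0\ \text{ for all }x\in V(G),\qquad\delta\ne0.\tag{6}$$

Let $\operatorname{haf}(G)$ be the sum, over all partitions of $V(G)$ into pairs $\{x,y\}$, of $\prod q(x,y)$. For graphs of odd order it is $0$.

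For $B\subseteq V(G)$, let $\partial_B=\prod_{x\in B}\partial_x$, and let $F^B$ be $\partial_BF_{T_G}$ with the variables of $V(G)$ set to zero. Define the entire function
$$\Theta_G=\sum_\pi a_{(|\pi|)}\,F^{\,2n-|\pi|}\prod_{B\in\pi}F^B$$
on $\mathbb C^T$, where $\pi$ ranges over all partitions of $V(G)$.

**Lemma 5.1.** *We have*
$$\Theta_G(z^*+sd)=\kappa^{2n}\,b_{(n)}\operatorname{haf}(G)\,s^{(2\mu-1)n}+O\big(s^{(2\mu-1)n+1}\big).$$

*Proof.* For small $s\ne0$, apply $\partial_{V(G)}$ to matching local branches of $F_{T_G}^a=Q^b$, and divide by this function. Faà di Bruno's formula gives
$$\frac{\Theta_G}{F^{2n}}=\sum_\pi b_{(|\pi|)}\prod_{B\in\pi}\frac{\partial_BQ}Q.$$
On our line $Q$ has a simple zero. By (6), a singleton block contributes $O(1)$. Any other block contributes $O(1/s)$. Only partitions into $n$ pairs can therefore give a pole of order $n$, and together they give $b_{(n)}\operatorname{haf}(G)s^{-n}$. ∎

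### 5.2. Reductions

Call a quantity *computable* if it can be approximated within $2^{-k}$, in time polynomial in $k$ and the input size, with an oracle for $\chi_{\mathcal P}(\,\cdot\,;a)$.

**Lemma 5.2.** *The quantity $\operatorname{haf}(G)$ is computable.*

*Proof.* By Lemma 2.1, the oracle supplies the coefficients of the $a$th power of the generating function of any pure template. Raising to the power $1/a$ gives those of $F$, $F_u$ and $F_v$. The same lemma and Faà di Bruno's formula give the formal identity
$$\Theta_G(z)=F(z)^{2n-a}\sum_{\alpha\in\mathbb N^T}\chi_{\mathcal P}\big(T_G(\alpha,\mathbf 1);a\big)\frac{z^\alpha}{\alpha!},$$
where each class in $V(G)$ is used once. The number of variables is fixed. So all coefficients of these four series up to degree $N$ can be found exactly, in time polynomial in $n$ and $N$.

The coefficients of $F$ and $F^B$ are $0$ or $1$. By the definition of $\Theta_G$, its coefficient at $\alpha$ is therefore at most $2^{O(n\log(2n))}(2n)^{|\alpha|}$ in absolute value. On any fixed bounded set, truncation at a degree polynomial in $n$ and $k$ approximates each of the four functions within $2^{-k}$. By Cauchy's estimate, the same is true of their derivatives of fixed order, and of their Taylor coefficients along lines in direction $d$.

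Let $\mathcal F=(DF,DF_u,DF_v)\circ Z$. Fix a matrix $J$ over $\mathbb Q(i)$ close to the inverse of its Jacobian at $\zeta^*$. The map $\zeta\mapsto\zeta-J\mathcal F(\zeta)$ is a contraction near $\zeta^*$. Iterating it from a fixed nearby point of $\mathbb Q(i)^3$ shows that $\zeta^*$ is computable.

Hence $z^*$, $\kappa$ and the Taylor coefficient in Lemma 5.1 are computable. As $b\notin\mathbb N$, the numbers $|b_{(n)}|$ are bounded away from zero. So division by $\kappa^{2n}b_{(n)}$ loses only polynomially many bits. ∎

Applying the lemma to graphs of order two shows that $q_{11},q_{12},q_{22}$ and $\delta$ are computable. It remains to remove the contribution of the first three.

**Lemma 5.3.** *The number of perfect matchings of a bipartite graph is computable.*

*Proof.* Let $|U|=|V|=n$, and let $m_k$ be the number of matchings of $G$ with $k$ edges. Put
$$P(X)=\sum_km_k\delta^k(X_1X_2)^{n-k},\qquad\Gamma=\begin{pmatrix}q_{11}&q_{12}\\q_{12}&q_{22}\end{pmatrix},\qquad\mathcal D=\tfrac12\nabla^{\mathsf T}\Gamma\nabla.$$
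For the edgeless graph with sides of sizes $i,j$, the value of $\operatorname{haf}$ is $(e^{\mathcal D}X_1^iX_2^j)(0)$.

Let $G_{ij}$ be $G$ with $i$ isolated vertices added to $U$ and $j$ to $V$. Expanding the edge weights $q_{12}+\delta$ gives $\operatorname{haf}(G_{ij})=\big(e^{\mathcal D}(X_1^iX_2^jP)\big)(0)$. Consequently
$$\sum_{i,j}\operatorname{haf}(G_{ij})\frac{w_1^iw_2^j}{i!\,j!}=e^{w^{\mathsf T}\Gamma w/2}\,r(w),\qquad\text{where }r(w)=(e^{\mathcal D}P)(\Gamma w).$$
The polynomial $r$ has degree at most $2n$. Its coefficients are computable from the values $\operatorname{haf}(G_{ij})$ with $i+j\le2n$.

Choose a computable matrix $\Gamma'$ with $\Gamma\Gamma'\Gamma=\Gamma$, as follows. If $\Gamma$ is invertible, take its inverse. If it has rank one, choose an entry $\Gamma_{ij}\ne0$, and let $\Gamma'$ have the single non-zero entry $\Gamma'_{ji}=1/\Gamma_{ij}$. If $\Gamma=0$, take $\Gamma'=0$. This choice is made once and does not depend on $G$.

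Put $\mathcal D'=\frac12\nabla^{\mathsf T}\Gamma'\nabla$. The chain rule gives $\mathcal D'(g\circ\Gamma)=(\mathcal Dg)\circ\Gamma$ for every polynomial $g$. Therefore
$$(e^{-\mathcal D'}r)(0)=P(0)=\delta^nm_n.$$
These operations involve polynomials in two variables of degree $O(n)$, with coefficients of magnitude at most $2^{\operatorname{poly}(n)}$. So polynomial precision suffices. Since $\delta\ne0$, we obtain $m_n$. ∎

*Proof of Theorem 1.2.* Approximating the integer $m_n$ within $1/4$ determines it. Counting perfect matchings of bipartite graphs is $\#\mathbf P$-hard by Valiant [19]. ∎

The reduction contains only finitely many constants depending on $\mathcal P$ and $a$. All other information about $\mathcal P$ comes from the oracle, so it is an ordinary Turing reduction even when $\mathcal P$ is undecidable.

## 6. Discrete spectra

We use the following result of [10]: $\chi_{DU(K_2)}(\,\cdot\,;k)$ is $\#\mathbf P$-hard for every integer $k\ge2$.

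*Proof of Theorem 1.4.* For $S\subseteq\mathbb N$, let $\mathcal P_S$ consist of the disjoint unions of copies of $K_2$ whose order lies in $S\cup\{0\}$.

If $S$ is finite and $k\in\mathbb N$, then $\chi_{\mathcal P_S}(G;k)=0$ for all sufficiently large $G$, so $k$ is easy. Taking $S=\{2\}$ proves (1).

Suppose instead that $S$ contains all integers from $2t$ on. A $DU(K_2)$-coloring of $K_{2k}$ with $k$ colors uses every color exactly twice. Hence
$$\chi_{\mathcal P_S}(G\sqcup tK_{2k};k)=\big((2k)!/2^k\big)^t\,\chi_{DU(K_2)}(G;k),$$
and every $k\ge2$ is $\#\mathbf P$-hard.

For (2) we apply Ladner's delayed diagonalization [14]. List the following requirements, for all $k\ge2$ and all polynomially clocked machines $M$:

- (a) $M$ does not compute $\chi_{\mathcal P_S}(\,\cdot\,;k)$;
- (b) $M$ with oracle $\chi_{\mathcal P_S}(\,\cdot\,;k)$ does not compute $\#\mathrm{SAT}$.

At stage $n$ one requirement is current. Put $n$ into $S$ exactly when it is of kind (a). Then spend $n$ steps searching by brute force for an input which witnesses it, giving up if a graph of order greater than $n$ has to be evaluated. If a witness is found, pass to the next requirement. Values on graphs of order at most $n$ depend only on $S\cap[0,n]$, so witnesses remain valid. Also $\mathcal P_S$ is decidable in polynomial time.

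If a requirement stayed current forever, $S$ would be cofinite in case (a) and finite in case (b). In either case $\mathbf{FP}\ne\#\mathbf P$ implies that a witness exists, and it would eventually be found. So all requirements are met. ∎

## 7. Conclusions and open problems

Outside the non-negative integers, $\chi_{\mathcal P}$ is hard to evaluate as soon as $\mathcal P$ distinguishes two graphs of the same order. Assuming $\mathbf{FP}\ne\#\mathbf P$, a dichotomy for all polynomial time decidable properties holds at a point $a$ exactly when $a\notin\{2,3,4,\dots\}$.

Our proof starts from Lemma 2.1, which requires each color class to be tested separately. Acyclic and harmonious colorings also impose conditions on unions of two classes.

**Problem 7.1.** Extend Theorem 1.2 to the polynomials $\chi_{\mathcal P_1,\mathcal P_2}$ of [10], in which each color class must lie in $\mathcal P_1$ and each union of two classes in $\mathcal P_2$.

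Section 4 uses the freedom to switch adjacencies between the colored objects independently. This freedom is lost when edges are colored, so the edge chromatic polynomial is not covered.

**Problem 7.2.** Is there an analogue of Theorem 1.2 for edge colorings whose color classes form graphs with an arbitrary property?
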